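\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Boundedness into Hardy spaces: a short proof]{A short proof of the multiplier conditions for boundedness into Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 42B15, 42B30}

\begin{abstract}
Grafakos, Nakamura, Nguyen and Sawano proved that a multilinear multiplier of Coifman-Meyer type or of product type is bounded into a Hardy space exactly when its symbol vanishes to the appropriate order on the hyperplane $\xi_1+\cdots+\xi_m=0$. We give one short proof for both types, in the full range of indices. Taylor's formula in the largest frequency puts the operator in divergence form, and classical linear estimates finish the argument. No multilinear boundedness theorem is used, and the inputs are not decomposed into atoms.
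\end{abstract}

\maketitle

\section{Introduction}

For $0<q\le\infty$, a tempered distribution $f$ on $\R^n$ belongs to the Hardy space $H^q$ if
$\|f\|_{H^q}=\|\sup_{t>0}|e^{t\Delta}f|\,\|_{L^q}$ is finite. Thus $H^q=L^q$ when $1<q\le\infty$. We fix indices
\begin{equation}\label{indices}
0<p_1,\dots,p_m\le\infty,\qquad 0<p\le1,\qquad \frac1p=\frac1{p_1}+\cdots+\frac1{p_m},
\end{equation}
and put
\[
L=\big\lfloor n(\tfrac1p-1)\big\rfloor,\qquad K=L+1 .
\]
Let $\mathcal O_N$ be the space of functions in $C_c^\infty(\R^n)$ whose moments of order at most $N$ vanish. If $N\ge L$, it is a dense subspace of $H^q$ for $p\le q<\infty$.

A bounded function $\sigma$ of $\xi=(\xi_1,\dots,\xi_m)\in\R^{mn}$ acts on Schwartz functions by
\begin{equation}\label{T}
T_\sigma(f_1,\dots,f_m)(x)=\int_{\R^{mn}}e^{2\pi ix\cdot s}\,\sigma(\xi)\prod_{k=1}^m\widehat{f_k}(\xi_k)\,d\xi,
\qquad s=\xi_1+\cdots+\xi_m .
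\end{equation}
We write $\Delta_n=\{\xi: s=0\}$ and $\Gamma=\{\xi:\xi_k=0\text{ for some }k\}$, and $\partial_k^\alpha$ stands for a derivative in $\xi_k\in\R^n$. The subject of this note is the cancellation condition
\begin{equation}\label{cancel}
\partial_m^\alpha\sigma(\xi)=0\qquad\text{for all }|\alpha|\le L,
\end{equation}
imposed at points $\xi$ of $\Delta_n$.

The symbol is of \emph{Coifman-Meyer type} if it is of class $C^d$ away from the origin and
\begin{equation}\label{CM}
|\partial^\beta\sigma(\xi)|\le C|\xi|^{-|\beta|},\qquad |\beta|\le d .
\end{equation}
Here $d$ is a large integer depending only on $m,n,p$; a sufficient value is given in \eqref{parameters}. These operators go back to \cite{CM}, and their boundedness from Hardy spaces into Lebesgue spaces was studied in \cite{GK}. Grafakos, Nakamura, Nguyen and Sawano determined when the target can be a Hardy space.

\begin{theorem}[{\cite[Theorem 1.1]{GNNS2}}]\label{main}
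Assume \eqref{indices}. For a symbol $\sigma$ of Coifman-Meyer type, the following are equivalent:
\begin{enumerate}[(a)]
\item $T_\sigma$ is bounded from $H^{p_1}\times\cdots\times H^{p_m}$ to $H^p$.
\item Condition \eqref{cancel} holds on $\Delta_n\setminus\{0\}$.
\end{enumerate}
\end{theorem}

The symbol is of \emph{product type} if it is a finite sum
\begin{equation}\label{product}
\sigma(\xi)=\sum_\rho\sigma_{\rho1}(\xi_1)\cdots\sigma_{\rho m}(\xi_m)
\end{equation}
in which every factor satisfies \eqref{CM} on $\R^n$, as do the Fourier transforms of sufficiently smooth Calder\'on-Zygmund kernels. Bilinear operators of this kind arise in compensated compactness \cite{CLMS} and were studied in \cite{CG,GL}.

\begin{theorem}[{\cite[Theorem 1.2]{GNNS2}}]\label{main2}
Assume \eqref{indices}, with every $p_k$ finite. For a symbol $\sigma$ of product type, the following are equivalent:
\begin{enumerate}[(a)]
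\item $T_\sigma$ is bounded from $H^{p_1}\times\cdots\times H^{p_m}$ to $H^p$.
\item Condition \eqref{cancel} holds on $\Delta_n\setminus\Gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{symmetry}
By Taylor's formula in $\xi_m$, condition \eqref{cancel} holds on $\Delta_n\setminus\Gamma$ if and only if $\sigma=O(|s|^K)$ near each point of that set. The latter property singles out no variable, so any $\partial_k$ may take the place of $\partial_m$. Also, $\Delta_n\setminus\Gamma$ is dense in $\Delta_n\setminus\{0\}$, so either set may be used in Theorem \ref{main}.
\end{remark}

The proof in \cite{GNNS2} has two parts. First, \eqref{cancel} is shown to be equivalent to
\begin{equation}\label{moments}
\int_{\R^n}x^\alpha\,T_\sigma(a_1,\dots,a_m)(x)\,dx=0,\qquad |\alpha|\le L,\quad a_k\in\mathcal O_N .
\end{equation}
Then boundedness under \eqref{moments} is taken from \cite{GNNS1}, where it is proved for each type separately by atomic decomposition. Related estimates under moment conditions are due to Hart and Lu \cite{HL} for bilinear operators, and to Lee and Park \cite{LP1,LP2} for symbols of limited smoothness when $m=3$ or all $p_k\le1$.

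We pass from \eqref{cancel} to boundedness directly, and use no result of these papers. For the converse we give a brief proof of the following form of \cite[Theorem 1.4]{GNNS2}, which needs no decay hypothesis on the operator.

\begin{theorem}\label{general}
Let $N\ge L$. Let $\sigma$ be of class $C^L$ off $\Gamma$, with $|\partial_m^\alpha\sigma(\xi)|\le C|\xi_m|^{-|\alpha|}$ there for $|\alpha|\le L$. Then for $a_1,\dots,a_m\in\mathcal O_N$ the Fourier transform of $g=T_\sigma(a_1,\dots,a_m)$ lies in $C^L(\R^n)$, and the following are equivalent:
\begin{enumerate}[(a)]
\item Condition \eqref{cancel} holds on $\Delta_n\setminus\Gamma$.
\item $\partial^\alpha\widehat g(0)=0$ for all $|\alpha|\le L$ and all $a_1,\dots,a_m\in\mathcal O_N$.
\end{enumerate}
\end{theorem}

When $(1+|x|)^Lg$ is integrable, as it is under the hypotheses of \cite{GNNS2}, statement (b) is the same as \eqref{moments}.

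The main step of this note is the identity \eqref{division}, which divides each dyadic piece of $\sigma$ by the monomials $s^\alpha$, $|\alpha|=K$. The division involves only the largest frequency, so singularities in the other variables do no harm. This is why one argument serves both types.

The two estimates that accompany the division are of a known kind, and we prove both. Lemma \ref{ball} is a case of the Nikol'skij representation, or dyadic ball criterion (see \cite{Y}), and its pointwise step is a form of Marschall's inequality \cite{M}. Lemma \ref{square} is a paraproduct estimate in the manner of \cite{CM}; its endpoint case is a version of the product estimate for tent spaces (see \cite{CV}). The work closest in method is that of Naibo and Thomson \cite{NT}, who use Nikol'skij representations to prove bilinear Leibniz rules. For smooth bilinear Coifman-Meyer symbols and finite $p_k$, their Theorem 2.1 could replace our two lemmas once the symbol has been divided. The use of translations in Section \ref{sec-cancel} is borrowed from \cite[Lemma 3.5]{GNNS2}.

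We close with some notation. Since $K>n(\frac1p-1)$, we may fix $r\in(0,p)$ and integers $A,d$ with
\begin{equation}\label{parameters}
\delta:=K-n\big(\tfrac1r-1\big)>0,\qquad A>n+\frac{(m+1)n}{r},\qquad d=mA+K .
\end{equation}
We write $\xi'=(\xi_1,\dots,\xi_{m-1})$ and $s'=\xi_1+\cdots+\xi_{m-1}$, so that $\Delta_n$ consists of the points $(\xi',-s')$. We set $M_rg=(M|g|^r)^{1/r}$, where $M$ is the Hardy-Littlewood maximal operator, and $\|g_j\|_{L^q(\ell^2)}=\|(\sum_{j\in\Z}|g_j|^2)^{1/2}\|_{L^q}$. The spectrum of a function is the support of its Fourier transform. Constants implied by $\lesssim$ do not depend on the dyadic scales or, outside Section \ref{sec-cancel}, on the input functions.

\section{The linear estimates}

Let $\varphi\in C_c^\infty(\R^n)$ and $\psi\in C_c^\infty(\R^n\setminus\{0\})$, and let $P_j$ and $Q_j$ be the linear multiplier operators with symbols $\varphi(2^{-j}\cdot)$ and $\psi(2^{-j}\cdot)$. They send elements of $H^q$ to bounded functions. We use the following classical facts, in which $p\le q<\infty$.

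\begin{enumerate}[(A)]
\item (Peetre's inequality; \cite{P}, \cite[\S2.2]{G}.) If $g$ is bounded and has spectrum in the ball $B(0,c2^j)$, with $c$ fixed, then
\[
|g(x-2^{-j}y)|\lesssim(1+|y|)^{n/r}M_rg(x),\qquad x,y\in\R^n.
\]
\item (Maximal inequalities; \cite{FS}.) $M_r$ is bounded on $L^q$, on $L^\infty$ and on $L^q(\ell^2)$.
\item (Characterizations of $H^q$; \cite{P}, \cite[\S\S2.1, 2.2]{G}.) We have
\[
\big\|\sup_j|P_jf|\,\big\|_{L^q}\lesssim\|f\|_{H^q},\qquad \|Q_jf\|_{L^q(\ell^2)}\lesssim\|f\|_{H^q}.
\]
The first inequality also holds for $q=\infty$. The second can be reversed for $f\in L^2$ if $\sum_j\psi(2^{-j}\cdot)=1$ off the origin.
\item (Carleson embedding; \cite[\S3.3]{G}.) For $f\in L^\infty$ and measurable $w_j\ge0$,
\[
\sum_j\int w_j\,|Q_jf|^2\,dx\lesssim\|f\|_{L^\infty}^2\int\sup_j\sup_{|y|<1}w_j(x+2^{-j}y)\,dx .
\]
\item (Mikhlin's theorem; \cite{CT}.) A linear multiplier satisfying \eqref{CM} on $\R^n$ is bounded on $H^q$.
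\item (\cite[Chapter III, \S5.4]{S}.) If $g\in H^p$, then $\widehat g$ is continuous and $\widehat g(\eta)=o(|\eta|^{n(1/p-1)})$ as $\eta\to0$.
\end{enumerate}
Fact (D) is needed only when some $p_k$ is infinite, (E) only for the product type, and (F) only for the necessity of \eqref{cancel}.

\begin{lemma}\label{ball}
Let $|\alpha|=K$ and fix $c>0$. For any finite family of functions $G_j\in L^p\cap L^\infty$, where $G_j$ has spectrum in $B(0,c2^j)$,
\[
\Big\|\sum_j2^{-jK}\partial^\alpha G_j\Big\|_{H^p}\lesssim\|G_j\|_{L^p(\ell^2)} .
\]
\end{lemma}

\begin{proof}
Call the sum $F$; it lies in $L^2$. Take $\psi$ as in the last sentence of (C), and let $\Psi=\partial^\alpha(\psi^\vee)$. Then
\[
Q_\nu\partial^\alpha G_j(x)=2^{\nu K}\int\Psi(y)\,G_j(x-2^{-\nu}y)\,dy .
\]
By the condition on the spectra, this vanishes unless $j\ge\nu-c_0$, for a fixed $c_0$. For such $j$, write $|G_j|=|G_j|^{1-r}|G_j|^r$ and apply (A) to the first factor:
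\[
|G_j(x-2^{-\nu}y)|\lesssim\big[2^{j-\nu}(1+|y|)\big]^{n(\frac1r-1)}M_rG_j(x)^{1-r}\,|G_j(x-2^{-\nu}y)|^r .
\]
The integral of the last factor against a rapidly decreasing function of $y$ is $\lesssim M_rG_j(x)^r$. Hence
\[
|Q_\nu F|\lesssim\sum_{j\ge\nu-c_0}2^{-(j-\nu)\delta}M_rG_j .
\]
Since $\delta>0$, fact (C), Young's inequality on $\ell^2(\Z)$ and fact (B) give
\[
\|F\|_{H^p}\lesssim\|Q_\nu F\|_{L^p(\ell^2)}\lesssim\|M_rG_j\|_{L^p(\ell^2)}\lesssim\|G_j\|_{L^p(\ell^2)}.\qedhere
\]
\end{proof}

\section{The multilinear estimate}

Call a sequence $(b_j)_{j\in\Z}$ \emph{admissible} if it is bounded in $C^{mA}(\R^{mn})$ and all its terms are supported in one compact subset of $\{\xi_m\ne0\}$. Choose $\varphi$ and $\psi$ so that $\varphi(\xi_1)\cdots\varphi(\xi_{m-1})\psi(\xi_m)=1$ on that compact set. Then $G_j=T_{b_j(2^{-j}\cdot)}(f_1,\dots,f_m)$ is given by
\begin{equation}\label{kernel}
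G_j(x)=\int_{\R^{mn}}b_j^\vee(y)\,Q_jf_m(x-2^{-j}y_m)\prod_{k<m}P_jf_k(x-2^{-j}y_k)\,dy,
\end{equation}
and integration by parts shows that
\begin{equation}\label{decay}
|b_j^\vee(y)|\lesssim\prod_{k=1}^m(1+|y_k|)^{-A}.
\end{equation}
Formula \eqref{kernel} agrees with \eqref{T} when the $\widehat{f_k}$ are integrable, and it defines $G_j$ for arbitrary $f_k\in H^{p_k}$. It also shows that $G_j$ is bounded and has spectrum in $B(0,c2^j)$, with $c$ independent of $j$.

\begin{lemma}\label{square}
If $(b_j)$ is admissible and $f_k\in H^{p_k}$, then
$\|G_j\|_{L^p(\ell^2)}\lesssim\prod_{k=1}^m\|f_k\|_{H^{p_k}}$.
\end{lemma}

\begin{proof}
By \eqref{kernel}, \eqref{decay} and the Cauchy-Schwarz inequality, $|G_j|\lesssim u_jv_j$, where
\[
u_j(x)=\prod_{k<m}\sup_{y\in\R^n}\frac{|P_jf_k(x-2^{-j}y)|}{(1+|y|)^{n/r}},\qquad
v_j(x)^2=\int_{\R^n}\frac{|Q_jf_m(x-2^{-j}y)|^2}{(1+|y|)^A}\,dy .
\]
Let $u=\sup_ju_j$. Fact (A) gives $u\lesssim\prod_{k<m}M_r(\sup_j|P_jf_k|)$ and $v_j\lesssim M_r(Q_jf_m)$. By (B), (C) and H\"older's inequality,
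\begin{equation}\label{u}
\|u\|_{L^q}\lesssim\prod_{k<m}\|f_k\|_{H^{p_k}},\qquad\text{where }\ \frac1q=\frac1p-\frac1{p_m}.
\end{equation}
If $p_m<\infty$, then (B) and (C) also give $\|v_j\|_{L^{p_m}(\ell^2)}\lesssim\|f_m\|_{H^{p_m}}$, and H\"older's inequality ends the proof.

Let $p_m=\infty$, so that $q=p$. The definition of $u_j$ implies $u_j(x+2^{-j}y)\le(1+|y|)^{(m-1)n/r}u_j(x)$. We use this twice, first with Fubini's theorem and then with (D), to get
\[
\sum_j\int u_j^pv_j^2\lesssim\sum_j\int u_j^p\,|Q_jf_m|^2\lesssim\|f_m\|_{L^\infty}^2\int u^p .
\]
Since $u_j^2\le u^{2-p}u_j^p$, H\"older's inequality yields
\[
\int\Big(\sum_ju_j^2v_j^2\Big)^{\frac p2}\le\Big(\int u^p\Big)^{1-\frac p2}\Big(\sum_j\int u_j^pv_j^2\Big)^{\frac p2}\lesssim\|f_m\|_{L^\infty}^p\int u^p ,
\]
and \eqref{u} applies.
\end{proof}

\section{The cancellation condition}\label{sec-cancel}

This section is used only for the necessity of \eqref{cancel}.

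\begin{proof}[Proof of Theorem \ref{general}]
Put $h(\xi)=\sigma(\xi)\widehat{a_m}(\xi_m)$, and let $\xi_1,\dots,\xi_{m-1}$ be nonzero. The derivatives of $\widehat{a_m}$ of order at most $L$ vanish at the origin, so the Leibniz rule gives
\[
|\partial_m^\alpha h(\xi)|\lesssim\min\big(1,|\xi_m|^{L+1-|\alpha|}\big),\qquad|\alpha|\le L,\quad\xi_m\ne0 .
\]
Thus $h(\xi',\cdot)$ is of class $C^L$ on all of $\R^n$, with bounds independent of $\xi'$, and its derivatives up to order $L$ vanish at $0$. If $m=1$, then $\widehat g=h$ and both (a) and (b) are true. Let $m\ge2$. We may differentiate
\[
\widehat g(\eta)=\int h(\xi',\eta-s')\prod_{k<m}\widehat{a_k}(\xi_k)\,d\xi'
\]
under the integral sign. So $\widehat g\in C^L$, and
\begin{equation}\label{jet}
\partial^\alpha\widehat g(0)=\int(\partial_m^\alpha h)(\xi',-s')\prod_{k<m}\widehat{a_k}(\xi_k)\,d\xi',\qquad|\alpha|\le L .
\end{equation}
Since $(\xi',-s')\notin\Gamma$ for almost every $\xi'$, (a) implies (b).

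Assume (b), and fix nonzero $a_1,\dots,a_m\in\mathcal O_N$. Translating $a_1,\dots,a_{m-1}$ keeps them in $\mathcal O_N$ and multiplies the integrand in \eqref{jet} by an arbitrary character $e^{-2\pi iy\cdot\xi'}$. The integrand therefore has zero Fourier transform, and so vanishes almost everywhere. Each $\widehat{a_k}$ is real analytic, hence nonzero almost everywhere. It follows that for almost every $\xi'$ we have $(\partial_m^\alpha h)(\xi',-s')=0$ for all $|\alpha|\le L$, and also $\widehat{a_m}(-s')\ne0$. Dividing $h$ by $\widehat{a_m}$ gives \eqref{cancel} almost everywhere on $\Delta_n\setminus\Gamma$, and continuity gives (a).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}

\subsection*{(a) implies (b)}
Symbols of both types satisfy the hypotheses of Theorem \ref{general}. If $a_k\in\mathcal O_L\subset H^{p_k}$, then $g=T_\sigma(a_1,\dots,a_m)\in H^p$, so $\widehat g(\eta)=o(|\eta|^L)$ by (F). As $\widehat g\in C^L$, its derivatives of order at most $L$ vanish at $0$. Theorem \ref{general} and Remark \ref{symmetry} give (b).

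\subsection*{(b) implies (a)}
Let $f_k\in H^{p_k}$ be Schwartz functions.

\smallskip
\emph{Step 1: decomposition.} Take $\phi\in C_c^\infty(\R^n)$ equal to $1$ near the origin. Put $\Phi(\xi)=\prod_k\phi(\xi_k)$ and
\[
\theta_l(\xi)=\big(\phi(\xi_l)-\phi(2\xi_l)\big)\prod_{k<l}\phi(2\xi_k)\prod_{k>l}\phi(\xi_k),\qquad 1\le l\le m .
\]
Then $\theta_l$ has compact support in $\{\xi_l\ne0\}$, and $\sum_l\theta_l=\Phi-\Phi(2\,\cdot)$. By telescoping and dominated convergence,
\begin{equation}\label{series}
T_\sigma(f_1,\dots,f_m)=\lim_{J\to\infty}\sum_{l=1}^m\sum_{|j|\le J}F_{l,j},\qquad
F_{l,j}=T_{\sigma\,\theta_l(2^{-j}\cdot)}(f_1,\dots,f_m),
\end{equation}
uniformly on $\R^n$. Since $H^p$ embeds continuously in the tempered distributions, it suffices to show that each series $\sum_jF_{l,j}$ converges in $H^p$, with quasinorm $\lesssim\prod_k\|f_k\|_{H^{p_k}}$. By Remark \ref{symmetry} we may relabel the variables and assume $l=m$. Of $\theta=\theta_m$ we shall use only that it belongs to $C_c^\infty(\{\xi_m\neq0\})$.

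A symbol of either type is a finite sum
\[
\sigma(\xi)=\sum_\rho\tau_\rho(\xi)\prod_{k<m}\mu_{\rho k}(\xi_k),
\qquad |\partial^\beta\tau_\rho(\xi)|\lesssim|\xi_m|^{-|\beta|}\quad(|\beta|\le d),
\]
where $\partial^\beta$ acts on all $mn$ variables. For the Coifman-Meyer type take a single term, with $\tau_\rho=\sigma$ and $\mu_{\rho k}=1$. For the product type take $\tau_\rho(\xi)=\sigma_{\rho m}(\xi_m)$ and $\mu_{\rho k}=\sigma_{\rho k}$. In both cases the linear operator $T_{\mu_{\rho k}}$ is bounded on $H^{p_k}$, trivially or by (E). We have
\begin{equation}\label{pieces}
\sigma_j(\xi):=\sigma(2^j\xi)\theta(\xi)=\sum_\rho b_j^\rho(\xi)\prod_{k<m}\mu_{\rho k}(2^j\xi_k),
\end{equation}
where the functions $b_j^\rho=\tau_\rho(2^j\cdot)\,\theta$ are bounded in $C^d(\R^{mn})$ uniformly in $j$.

\smallskip
\emph{Step 2: division.} Choose $\chi\in C_c^\infty(\R^n\setminus\{0\})$ with $\chi(\xi_m)\theta(\xi)=\theta(\xi)$. For $|\alpha|=K$ define
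\[
R_\alpha b(\xi)=\chi(\xi_m)\,\frac K{\alpha!}\int_0^1t^{K-1}(\partial_m^\alpha b)(\xi',\xi_m-ts)\,dt .
\]
This operation does not move $\xi'$. Hence it commutes with multiplication by functions of $\xi'$, and the functions $R_\alpha b_j^\rho$ are supported in one compact subset of $\{\xi_m\ne0\}$. They are also bounded in $C^{d-K}=C^{mA}$, so each sequence $(R_\alpha b_j^\rho)_j$ is admissible.

Fix nonzero $\xi_1,\dots,\xi_{m-1}$. The function $\sigma_j(\xi',\cdot)$ lies in $C^d(\R^n)$, and its derivatives of order at most $L$ vanish at $-s'$. This follows from (b) if $s'\ne0$, and from the support of $\theta$ if $s'=0$. Expand it by Taylor's formula about $-s'=\xi_m-s$. Only the remainder survives, and multiplying by $\chi(\xi_m)$ leaves $\sigma_j$ unchanged. With \eqref{pieces} we obtain
\begin{equation}\label{division}
\sigma_j(\xi)=\sum_{|\alpha|=K}s^\alpha R_\alpha\sigma_j(\xi)
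=\sum_{|\alpha|=K}\sum_\rho s^\alpha\,R_\alpha b_j^\rho(\xi)\prod_{k<m}\mu_{\rho k}(2^j\xi_k).
\end{equation}

\smallskip
\emph{Step 3: summation.} The symbol defining $F_{m,j}$ is $\sigma_j(2^{-j}\cdot)$, and multiplying a symbol by $(2\pi is)^\alpha$ applies $\partial^\alpha$ to the output. So \eqref{division} says that
\begin{equation}\label{divergence}
F_{m,j}=(2\pi i)^{-K}\sum_{|\alpha|=K}\sum_\rho2^{-jK}\partial^\alpha G_j^{\alpha,\rho},
\end{equation}
where
\[
G_j^{\alpha,\rho}=T_{(R_\alpha b_j^\rho)(2^{-j}\cdot)}\big(T_{\mu_{\rho1}}f_1,\dots,T_{\mu_{\rho,m-1}}f_{m-1},f_m\big).
\]
Lemma \ref{square} gives $\|G_j^{\alpha,\rho}\|_{L^p(\ell^2)}\lesssim\prod_k\|f_k\|_{H^{p_k}}$. By Lemma \ref{ball}, for every finite set $I\subset\Z$,
\[
\Big\|\sum_{j\in I}F_{m,j}\Big\|_{H^p}\lesssim\sum_{\alpha,\rho}\Big\|\Big(\sum_{j\in I}|G_j^{\alpha,\rho}|^2\Big)^{1/2}\Big\|_{L^p}\lesssim\prod_{k=1}^m\|f_k\|_{H^{p_k}} .
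\]
By dominated convergence, the middle term tends to $0$ as $\min_{j\in I}|j|\to\infty$. The series therefore converges in $H^p$ with the required bound. This proves (a) for Schwartz functions, and by density for all inputs when every $p_k$ is finite.

Finally, let $\sigma$ be of Coifman-Meyer type, where $p_k=\infty$ is allowed. No density argument is needed here. Formula \eqref{kernel} defines $F_{m,j}$ and $G_j^{\alpha,\rho}$ for arbitrary $f_k\in H^{p_k}$, and \eqref{divergence} follows from \eqref{division} by differentiating the kernels. Step 3 then applies unchanged. Thus the limit in \eqref{series} exists in $H^p$ for all such inputs, and it extends $T_\sigma$ boundedly to the whole of $H^{p_1}\times\cdots\times H^{p_m}$. \qed

\section{Remarks and an example}

The model for \eqref{division} is the Jacobian in the plane. For $\xi_1,\xi_2\in\R^2$ we have $\det(\xi_1,\xi_2)=\det(\xi_1,s)$, which is the Fourier form of
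\[
\partial_{x_1}f\,\partial_{x_2}g-\partial_{x_2}f\,\partial_{x_1}g
=\partial_{x_2}(g\,\partial_{x_1}f)-\partial_{x_1}(g\,\partial_{x_2}f).
\]
This divergence structure underlies the $H^1$ estimate of \cite{CLMS}. Identity \eqref{divergence} shows that \eqref{cancel} produces such a structure, of order $K$, at each dyadic scale.

The individual terms of \eqref{product} need have no cancellation. Their Taylor polynomials cancel in the sum over $\rho$, and \eqref{division} keeps only their remainders, which can be estimated one at a time.

A further variant, for symbols of mixed type, is stated without proof in \cite[Theorem 6.1]{GNNS2}. It is not treated here.

\begin{thebibliography}{99}

\bibitem{CT} A. P. Calder\'on and A. Torchinsky, \emph{Parabolic maximal functions associated with a distribution, II}, Adv. Math. \textbf{24} (1977), 101--171.

\bibitem{CV} W. S. Cohn and I. E. Verbitsky, \emph{Factorization of tent spaces and Hankel operators}, J. Funct. Anal. \textbf{175} (2000), 308--329.

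\bibitem{CG} R. R. Coifman and L. Grafakos, \emph{Hardy space estimates for multilinear operators, I}, Rev. Mat. Iberoam. \textbf{8} (1992), 45--67.

\bibitem{CLMS} R. R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. \textbf{72} (1993), 247--286.

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires}, Ann. Inst. Fourier \textbf{28} (1978), 177--202.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{G} L. Grafakos, \emph{Modern Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{GK} L. Grafakos and N. Kalton, \emph{Multilinear Calder\'on-Zygmund operators on Hardy spaces}, Collect. Math. \textbf{52} (2001), 169--179.

\bibitem{GL} L. Grafakos and X. Li, \emph{Bilinear operators on homogeneous groups}, J. Operator Theory \textbf{44} (2000), 63--90.

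\bibitem{GNNS1} L. Grafakos, S. Nakamura, H. V. Nguyen and Y. Sawano, \emph{Conditions for boundedness into Hardy spaces}, Math. Nachr. \textbf{292} (2019); arXiv:1702.02229.

\bibitem{GNNS2} L. Grafakos, S. Nakamura, H. V. Nguyen and Y. Sawano, \emph{Multiplier conditions for boundedness into Hardy spaces}, Ann. Inst. Fourier \textbf{71} (2021), 1047--1064. Statements are numbered as in arXiv:1702.08190.

\bibitem{HL} J. Hart and G. Lu, \emph{Hardy space estimates for bilinear square functions and Calder\'on-Zygmund operators}, Indiana Univ. Math. J. \textbf{65} (2016).

\bibitem{LP1} J. B. Lee and B. J. Park, \emph{Trilinear Fourier multipliers on Hardy spaces}, arXiv:2107.00225.

\bibitem{LP2} J. B. Lee and B. J. Park, \emph{On the boundedness of multilinear Fourier multipliers on Hardy spaces}, arXiv:2202.11901.

\bibitem{M} J. Marschall, \emph{Nonregular pseudo-differential operators}, Z. Anal. Anwend. \textbf{15} (1996), 109--148.

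\bibitem{NT} V. Naibo and A. Thomson, \emph{Coifman-Meyer multipliers: Leibniz-type rules and applications to scattering of solutions to PDEs}, arXiv:1904.03089.

\bibitem{P} J. Peetre, \emph{On spaces of Triebel-Lizorkin type}, Ark. Mat. \textbf{13} (1975), 123--130.

\bibitem{S} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Y} M. Yamazaki, \emph{A quasi-homogeneous version of paradifferential operators, I. Boundedness on spaces of Besov type}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{33} (1986), 131--174.

\end{thebibliography}

\end{document}
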